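\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Refined counts of real curves on toric surfaces in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhalkin's signed count of real rational curves on a toric surface, refined by the quantum index, does not depend on the points where the curves meet the toric boundary. Extensions of this invariance were known in genus one and two. We give an extension to every genus. We count multi-curves: the curves of genus $g$ are counted together with curves of lower genus, weighted by the linking numbers of their ovals with the points that they miss. The construction is based on an idea of Iacovino.
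\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a toric surface with its standard real structure. Mikhalkin \cite{M2} showed that an oriented real curve in $X$ which meets the toric boundary at real points encloses, in logarithmic coordinates, an area that is a half-integer multiple of $\pi^2$. This multiple is the quantum index of the curve. He then proved that a signed count of rational curves with given quantum index does not depend on the points prescribed on the boundary. Blomme \cite{B} generalized this result to higher dimension.

The extension to positive genus has proved difficult. Itenberg and Shustin \cite{IS1} obtained invariants in genus one and two. They count curves that have even tangency with the boundary and pass through one or two additional real points, under conditions on the position of these points. As far as we know, no invariance theorem has been available in higher genus (see the account in \cite{IS2}).

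In this paper we prove such a theorem in every genus $g$. We consider real curves of genus $g$ with $g+1$ real components. One component is tangent to the boundary at the prescribed points, with a fixed even order $2n$. The other components are ovals, and each of them passes through one of $g$ given real points $p_1,\dots,p_g$.

Two things can go wrong when the boundary points move. The curve can escape to infinity, and two ovals can merge. We show that the first happens only for special positions of the $p_i$, which we call resonant. The second happens along walls of codimension one in the space of boundary points, and there the curve leaves the count.

To deal with the merging of ovals we follow Iacovino \cite{I}. In open Gromov-Witten theory on Calabi-Yau three-folds the count of disks jumps when a disk splits. Iacovino adds multi-disks weighted by linking numbers of their boundaries, so that the two jumps cancel. Linking numbers play a similar role in \cite{W2}. In our problem the boundaries lie in a plane, and they are linked with points.

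Let us describe the mechanism for $g=2$. We count the curves of genus two through $p_1$ and $p_2$. We also count the elliptic curves whose oval passes through only one of the two points, with weight $l(l+1)/2$, where $l$ is the linking number (winding number) of the oval with the other point. When the two ovals of a curve of genus two merge, the limit is an elliptic curve whose oval contains both points. At this moment the linking numbers of two elliptic curves jump. These jumps compensate for all the curves of genus two that appear or disappear.

In higher genus a curve can miss many points, and the weight is a count of non-crossing systems of chords. These weights are Taylor coefficients of the master field of planar Yang-Mills theory \cite{L}, up to normalization. The identity that we need is a form of the Makeenko-Migdal equation \cite{MM}; when no further point is missed it reduces to Whitney's formula \cite{Wh}. We give a direct proof of it.

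The result is Theorem \ref{main}: the refined count of multi-curves is independent of the boundary points, and it depends on $(p_1,\dots,p_g)$ only through a connected component of the set of non-resonant configurations. It applies to $\mathbb{P}^1\times\mathbb{P}^1$ with ordinary tangency, to $\mathbb{P}^2$ with tangency of order four, and to every toric surface when $n$ is large enough. We do not claim that different components give the same number, and we do not give a tropical formula. Our hypothesis excludes $\mathbb{P}^2$ with ordinary tangency, so the theorem does not contain the results of \cite{IS1}.

The paper is organized as follows. In section two we define the moduli space of curves and its orientation. In section three we find its boundary. In section four we introduce the linking numbers. In section five we define multi-curves and prove the invariance. In section six we compute the coefficient of highest degree and show that the invariants do not vanish.

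\section{Half-curves}

Let $\Delta\subset\R^2$ be a convex lattice polygon with $m\geq4$ lattice points on its boundary, and let $X$ be its toric surface. These points cut $\partial\Delta$ into $m$ segments. Let $v_1,\dots,v_m$ be their primitive outer normals. They span $\R^2$ and their sum is zero.

Fix $n\geq1$ and $\theta\in(\Z/2n\Z)^2$. We \emph{assume that $\theta$ is not a multiple of any $v_j$}. For $\mathbb{P}^1\times\mathbb{P}^1$ we can take $n=1$, $\theta=(1,1)$. For $\mathbb{P}^2$ we can take $n=2$, $\theta=(1,2)$. Such a $\theta$ exists for every $\Delta$ if $2n>m$. Let $Q\subset(\R^*)^2$ be the quadrant with signs $((-1)^{\theta_1},(-1)^{\theta_2})$. We identify each quadrant with $\R^2$ by the map $(\log|x|,\log|y|)$.

\begin{definition}
A half-curve is a compact connected Riemann surface $S$ of genus zero with boundary circles $O_0,O_1,\dots,O_h$, a set $Z=\{z_1,\dots,z_m\}$ of distinct points of $O_0$, and a holomorphic map $F=u+iA:S\setminus Z\to\C^2$ such that:
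\begin{itemize}
\item[(a)] $A$ is locally constant on $\partial S\setminus Z$. Its values, called heights, lie in $2\pi n\Z^2$ on $O_0$ and in $\pi(\theta+2n\Z^2)$ on the other circles.
\item[(b)] If $w$ is a local coordinate at $z_j$ in which $S$ is the upper half plane, then $F+2nv_j\log w$ is holomorphic at $w=0$.
\end{itemize}
The map $F$ is taken up to the addition of a constant in $2\pi in\Z^2$. We call the $z_j$ the ends and $O_1,\dots,O_h$ the ovals.
\end{definition}

We also use this definition when the ends form a subfamily of the $v_j$ with sum zero.

Let $C$ be the double of $S$, which has genus $h$. The map $\exp F$ extends to a real map $f:C\to X$, which gives a curve in the linear system of $2n\Delta$. The circle $O_0$ is mapped to the closed positive quadrant and has contact of order $2n$ with the toric boundary at the points $f(z_j)$. The ovals are mapped to $Q$. The choice of the half $S$ is the complex orientation of this real curve. For $n=1$ the condition on $\theta$ in (a) says only that the ovals lie in $Q$. For $n>1$ it also fixes, modulo $2\pi n$, the variation of the arguments along a path in $S$ from $O_0$ to an oval.

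The point $f(z_j)$ is determined by the moment $\mu_j=\lim_{z\to z_j}\det(v_j,u(z))$. The moments satisfy the Menelaus relation $\sum\mu_j=0$ (see \cite{M2}). This is Weil reciprocity, and it holds for any curve in $(\C^*)^2$ if the moments are weighted by the orders of contact. The configurations of distinct boundary points form the set
$$U=\Big\{\mu\in\R^m \ \Big|\ \sum\mu_j=0,\ \ \mu_i\neq\mu_j\text{ if }i\neq j\text{ and }v_i=v_j\Big\}.$$

The height jumps by $2\pi nv_j$ at $z_j$. Hence the heights of $O_0$ are the vertices of a closed polygonal line $\Gamma$. The quantum index is
$$k=\frac1{\pi^2}\int_Sdu_1\wedge du_2=\frac1{\pi^2}\int_SdA_1\wedge dA_2=\frac1{\pi^2}\,(\text{signed area of }\Gamma).$$
It depends only on the cyclic order of the ends.

\subsection{Deformations}

The form $\alpha=dF$ is a pair of real sections of $K_C(Z)$. Let $D$ be their divisor of common zeros. We say that the curve is unramified if $D=0$. Let $\mathcal N$ be the cokernel of $\alpha:T_C(-Z)\to\mathcal O_C^2$. The first order deformations are the real sections $\xi$ of $\mathcal N$. The map
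$$\xi\mapsto\eta=\det(\xi,\alpha)$$
sends $\mathcal N$ onto $K_C(Z-D)$, and its kernel is a torsion sheaf of length $\deg D$. The residue of $\eta$ at $z_j$ is $2n$ times the variation of $\mu_j$. Along $\partial S$ the form $\eta$ is positive where the curve $u(\partial S)$ moves to its right.

The following facts are the standard deformation theory of curves on surfaces with tangency conditions (see \cite{AC}, \cite[Section 2]{CH}).

\begin{lemma}\label{deformations}
Consider half-curves with $h$ ovals and $m'\geq3$ ends.
\begin{itemize}
\item[(a)] Near a half-curve with $\deg D\leq1$ they form a manifold of dimension $h+m'-1$ with tangent space $H^0(\mathcal N)_\R$.
\item[(b)] The images of the half-curves with given $\deg D$ form a family of dimension at most $h+m'-1-\min(\deg D,2)$.
\item[(c)] If $m'\geq4$, the general unramified half-curve is birational onto a nodal curve, which is smooth at the toric boundary.
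\end{itemize}
Moreover:
\begin{itemize}
\item[(d)] Let $C$ be a connected nodal real curve obtained from unramified half-curves by identifying pairs of points where two branches cross transversely. Its deformations form a manifold with tangent space $H^0(\omega_C(Z))_\R$. The nodes can be smoothed independently, and a node is smoothed to first order if and only if $\eta$ has a pole there.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $H^1(\mathcal N)=H^1(K_C(Z-D))=0$. In (d) the normal sheaf is $\omega_C(Z)$, and $H^1$ of $K(Z)$ vanishes on each component of the normalization. The dimension in (b) is at most $h^0(K_C(Z-D))$, and $K_C(Z)$ is very ample because its degree is at least $2h+1$. In (c) the degree is at least $2h+2$, so every subscheme of length three imposes independent conditions on the sections. A persistent tangency or coincidence of two branches, a persistent triple point, or a persistent singular branch at some $z_j$ would give a linear relation on such a subscheme satisfied by all $\eta$.
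\end{proof}

A half-curve with two ends has ends $v$ and $-v$. By the maximum principle (see Step 1 of Lemma \ref{compact} below) all its heights lie on a segment parallel to $v$. By the assumption on $\theta$ it has no ovals. It is therefore an unramified strip mapped onto a line of $\R^2$, and it moves in a family of dimension one.

\begin{lemma}\label{nofold}
Choose a point $y_i$ on each oval. A real section of $K_C(Z)$ is uniquely determined by its residues at $Z$ and its values at the $y_i$. These can be chosen arbitrarily, provided that the residues have sum zero.
\end{lemma}

\begin{proof}
A real holomorphic form has an even number of zeros on each real circle. If it vanishes at all the $y_i$ it has at least $2h>2h-2$ zeros, so it is zero. The two spaces have the same dimension.
\end{proof}

Parity arguments of this kind are used in \cite{S} and \cite{IS1}.

\subsection{Orientation}

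For an unramified half-curve let $\rot(O)$ be the rotation number of the plane curve $u(O)$. At each end the curve $u(O_0)$ goes to infinity and comes back in the opposite direction, and we count this as a turn by $+\pi$. We define a sign in the style of Welschinger \cite{W1}:
$$\sigma=\prod_{i=0}^h(-1)^{\rot(O_i)+1}.$$

Fix $g\geq0$. For $I\subset\{1,\dots,g\}$ let $\M_I$ be the space of the following data: a half-curve with ovals $O_i$ labeled by $i\in I$, a point $y_i\in O_i$ for each $i\in I$, and a point $p_j\in Q$ for each $j\notin I$. Put $p_i=f(y_i)$ for $i\in I$, and define
$$\ev=(\mu,p_1,\dots,p_g):\M_I\to\Big\{\sum\mu_j=0\Big\}\times Q^g.$$
Let $\M_I^\circ$ be the open subset where $\deg D\leq1$ and no $y_i$ belongs to $D$.

\begin{lemma}\label{orientation}
$\M_I^\circ$ is a manifold of dimension $m-1+2g$. The map $\ev$ is a local diffeomorphism at every unramified curve, and there is an orientation of $\M_I^\circ$ for which its local degree is $\sigma$.
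\end{lemma}

\begin{proof}
The component of the variation of $p_i$ tangent to the curve is given by moving $y_i$, and the normal component is given by $\eta(y_i)$. By Lemma \ref{nofold}, the Jacobian of $\ev$ is a non-vanishing multiple of the determinant of the map $\xi\mapsto\eta$ from $H^0(\mathcal N)_\R$ to $H^0(K_C(Z))_\R$. This map is an isomorphism if $D=0$.

If $\deg D=1$, the ramification point is real. Choose linear coordinates on $\R^2$ and, for all nearby curves, a local coordinate $w$ such that $u=(w^2+a,\,u_2(w))$. Put $b=u_2'(0)$, so that the ramified curves are those with $b=0$. Then $\eta(0)=b\,da(\xi)\,dw$. Complete the functional $\eta\mapsto\eta(0)$ to a basis of $H^0(K_C(Z))_\R^*$ by functionals $\lambda_2,\lambda_3,\dots$. At the ramified curve the map $\xi\mapsto(da(\xi),\lambda_2\eta,\lambda_3\eta,\dots)$ is injective, because $da$ does not vanish on the torsion of $\mathcal N$. So the Jacobian is a non-vanishing multiple of $b$. The tangent vector $(2w,u_2'(w))$ passes above or below the origin according to the sign of $b$. Hence $\sigma$ also changes with the sign of $b$, and the product of $\sigma$ with the sign of the Jacobian is locally constant.
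\end{proof}

\section{Boundary}

The rank of an irreducible curve in $(\C^*)^2$ with geometric genus $\gamma$ and $e$ places at infinity is $\gamma+e-1$. It is at least one. The curves with given Newton polygon and given rank form a family whose dimension is at most the rank, by the argument of Lemma \ref{deformations}(b).

\begin{definition}
A configuration $p\in Q^g$ is resonant if two of its points coincide, or if for some $b\geq1$ there are $b$ of its points on a curve whose Newton polygon is contained in a translate of $2n\Delta$ and whose irreducible components have total rank less than $b$.
\end{definition}

The resonant configurations lie in a proper algebraic subset. Let $\Omega\subset Q^g$ be the complement of their closure. It is open and dense, and $\Omega=Q$ if $g=1$. Observe that $\Omega$ does not depend on the boundary points.

\subsection{Compactness}

\begin{lemma}\label{compact}
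Let $(S_\ell,F_\ell)$ be a sequence in $\M_I$ whose image under $\ev$ converges in $U\times\Omega$. Then a subsequence converges to a stable nodal surface with a map $F$ that is finite and continuous at all the nodes.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit of the pieces.} Normalize $F_\ell$ so that one height of $O_0$ is zero. Then $A_\ell$ takes values in the convex hull of $\Gamma$. Otherwise a linear function of $A_\ell$ would attain its maximum on an oval, where it is constant. By the Hopf lemma its flux through that oval would be non-zero, which is impossible because $u_\ell$ is single valued. So we may assume that the cyclic order of the ends and all the heights do not depend on $\ell$.

Pass to a subsequence such that the doubles, marked by the $z_j$ and the $y_i$, converge to a stable curve. Every boundary circle carries a marked point. So $S_\ell$ is divided into pieces joined by necks, and each neck is a long cylinder or a long strip. Since $A_\ell$ is bounded, on each piece $V$ the maps $F_\ell-c_{V,\ell}$ converge to a holomorphic map $F_V$, for suitable $c_{V,\ell}\in\R^2$.

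We expand $F_\ell$ in Fourier series on a neck, after reflection in the case of a strip. On a cylinder there is no linear term, because $F_\ell$ is single valued. The same holds on a strip whose two sides have equal heights. We call these necks short. Their images shrink to points, and $F_V$ is regular at the corresponding nodes. On a strip whose sides have heights differing by $d\neq0$, the map $F_\ell$ is asymptotically linear, and its real part follows a segment parallel to $d$ whose length tends to infinity. We call these necks long. At the corresponding nodes $F_V$ has logarithmic poles. By the maximum principle, $F_V$ is constant if it has no poles.

Call a piece near if $c_{V,\ell}$ is bounded and far if $c_{V,\ell}\to\infty$. We may assume that every piece is of one of these two kinds. A piece that contains some $y_i$ is near. A long neck cannot join two near pieces. So it is enough to prove that there are no far pieces.

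A far region is a connected component of the union of the far pieces and of the necks between them. The necks that join it to near pieces are long, and we call them its legs. Every far region contains an end. Indeed, otherwise we cut its legs close to the near pieces. The function $u_\ell$ is bounded on the cuts and satisfies the Neumann condition on the rest of the boundary, so it is bounded on the region.

\emph{Step 2: a far region contains no essential loop.} Suppose that a far region $Y$ contains a simple closed curve $c$ that is not contractible in $S_\ell$. Since $S_\ell$ is planar, $c$ separates it. Let $S'$ be the side that does not contain $O_0$, and let $b\geq1$ be the number of its ovals. Thus $H_1(S')$ has rank $b$. Since every far region contains an end, $Y$ is the only one that meets $S'$.

Consider the near pieces $V\subset S'$ with non-constant $F_V$. Let $h_V+1$ be the number of boundary circles of $V$ and let $e_V$ be the number of its legs. In $S'$ we have $e_V-1$ loops that pass through two legs of $V$ and through $Y$, and $h_V$ loops inside $V$. Together with $c$, all these loops are independent in $H_1(S')$. To see this, intersect them first with arcs across the legs, and then with arcs that join boundary circles inside each $V$. The loop $c$ meets none of these arcs and is not zero in homology. Therefore
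$$\sum_V(h_V+e_V-1)\leq b-1 .$$

The double of $\exp F_V$ is an algebraic curve, and its image has rank at most $h_V+e_V-1$. The union of these images is contained in the zero set of a limit of the normalized equations of the curves $F_\ell$. So its Newton polygon is contained in a translate of $2n\Delta$. This union contains the limits of the $b$ points $p_i$ on the ovals of $S'$, because a constant near piece is joined to a non-constant one by short necks. Hence the limit configuration is resonant, a contradiction.

\emph{Step 3: there are no far regions.} By Step 2 and stability, a far region $Y$ is a tree of disks joined by strips. Its ends and legs have bounded moments. Applying the Menelaus relation to the pieces, starting from the leaves, we see that all the long necks of $Y$ have bounded moments. So if a far piece $V$ has a pole with height jump $d$, then $\det(d,c_{V,\ell})$ is bounded, and $d$ is parallel to the direction in which $V$ escapes. It follows that all the ends and long necks of $Y$ are parallel to one vector $v$, which we may take to be one of the $v_j$.

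The heights on $Y$ therefore lie on a line parallel to $v$ through a point of $2\pi n\Z^2$. Since $v$ is primitive and $\theta$ is not a multiple of $v$, none of them is the height of an oval. Thus every height jump in $Y$ is an integer multiple of $2\pi nv$. We call the absolute value of this integer its weight. Moreover $\det(v,F_V)$ is constant on each piece of $Y$, and $\det(v,u_\ell)$ has the same limit on all of them. Since the limit of $\mu$ is in $U$, the region has at most one end in the direction $v$ and at most one in the direction $-v$.

Consider a level of $\langle v,u_\ell\rangle$ that tends to $\pm\infty$ and avoids the pieces. On each piece the height jumps have sum zero. So the total weight of the necks, legs and ends of $Y$ that cross this level equals the weight of the ends of $Y$ going to $\pm\infty$, which is at most one. Hence a maximal set of pieces of $Y$ joined by short necks has exactly two poles. It contains no $y_i$. This contradicts stability.
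\end{proof}

\subsection{Walls}

All the subsets of $U\times\Omega$ that occur below are semi-algebraic in the coordinates $e^{\mu_j}$ and in the coordinates of $Q$. We list two kinds of degenerate curves.

\begin{itemize}
\item[(A)] An unramified half-curve, birational onto a nodal curve, with one oval $O$ through two points $p_a,p_b$ and with each other oval through exactly one $p_i$. These points are smooth points of the curve, and the remaining $p_j$ are not on the curve.
\item[(B)] Two unramified half-curves whose ends form a partition of the $v_j$ and whose circles $O_0$ cross transversely. Each oval passes through exactly one $p_i$, and the remaining $p_j$ are not on the curves.
\end{itemize}

In case (A) let $y_a,y_b\in O$ be the preimages of $p_a,p_b$. A double point of $u(O)$ is separating if one of its preimages lies on the arc from $y_a$ to $y_b$ and the other lies on the arc from $y_b$ to $y_a$.

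\begin{proposition}\label{walls}
There is a closed subset of $U\times\Omega$ of codimension at least two, outside of which the following holds for every $I$.
\begin{itemize}
\item[(a)] A sequence in $\M_I$ whose image converges has a subsequence of one of three types. It converges in $\M_I^\circ$, or it is obtained from a curve (A) by the oriented smoothing of a separating double point, or it is obtained from a pair (B) by the oriented smoothing of a crossing of the two circles $O_0$.
\item[(b)] If a point $p_j$ with $j\notin I$ lies on an oval of a curve of $\M_I$, this curve is of type (A).
\end{itemize}
\end{proposition}

\begin{proof}
Take the limit given by Lemma \ref{compact}, and let $V_1,\dots,V_r$ be its non-constant pieces. Each of them contains ends. Only one boundary circle of a piece comes from $O_0$, because two such circles would be separated by a simple closed curve of $S_\ell$. So each piece is a half-curve, with $m_s$ ends and $h_s$ ovals, and $\sum h_s\leq|I|$.

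By Lemma \ref{deformations} the images of these pieces depend on at most $\sum(h_s+m_s-1)=m-r+\sum h_s$ parameters. Each $p_i$ with $i\in I$ lies on the real part of one of them. Therefore the limit point of $U\times\Omega$ lies in a set of codimension at least
$$(r-1)+\Big(|I|-\sum h_s\Big).$$
The codimension increases by $\min(\deg D,2)$ if a piece is ramified. It increases by at least one for each of the following conditions: $r=1$ and the curve is not as in Lemma \ref{deformations}(c); some $p_i$ is a singular point of the union; some $p_j$ with $j\notin I$ lies on the union; two pieces are tangent along $O_0$. For the last one we translate one piece and apply Sard's theorem. We discard the closure of all the sets of codimension at least two obtained in this way. This proves (b), and three cases remain in (a).

Suppose first that $\sum h_s=|I|$. Then the dual graph of the doubled limit is a tree and its constant components are rational. A constant leaf would carry two of the $y_i$, which is impossible since the $p_i$ are distinct. If $r=1$, the limit is smooth and belongs to $\M_I^\circ$. If $r=2$, a constant component would force some $p_i$ to lie on both pieces, which we have excluded. So there is a single node. It lies on $O_0$, which is connected and meets both pieces. This is case (B).

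Suppose now that $r=1$ and $h_1=|I|-1$. The image of the limit is a reduced nodal curve, smooth at the toric boundary. The curves of the sequence are close to it in the linear system and their genus is greater by one. So they are obtained by smoothing exactly one node, which is real, and they have one more real circle. The node is not a solitary point, since the new small oval would contain some $p_i$. It is therefore a double point of one real circle, and the smoothing is the oriented one. The two new circles have the same class of heights, so the circle that splits is an oval. Each of the two new ovals contains one of the points $p_i$. This is case (A), with a separating double point.
\end{proof}

We need to know on which side of a wall the oriented smoothing lies. Consider a transverse crossing of two oriented real branches, with preimages $\nu_1,\nu_2$ and tangent vectors $T_1,T_2$. Put $\varepsilon=\sgn\det(T_1,T_2)$.

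\begin{lemma}\label{side}
Let $C_s$ be a real deformation of the nodal curve whose form $\eta$ at $s=0$ has residue $\rho\neq0$ at $\nu_1$. For small $s\neq0$, the smoothing $C_s$ is the oriented one if and only if $\sgn(s)=\varepsilon\,\sgn(\rho)$.
\end{lemma}

\begin{proof}
In positively oriented local coordinates depending on $s$, the curve is $x_1x_2=c(s)$. We take $T_1$ along the positive $x_1$-axis, so that $T_2$ is a positive multiple of $\varepsilon\,\partial_{x_2}$. On the first branch the polar part of $\eta$ is a positive multiple of $-c'(0)\,dx_1/x_1$. The oriented smoothing joins the outgoing half of the first branch to the incoming half of the second, so it is the one with $\sgn(c)=-\varepsilon$.
\end{proof}

\section{Linking numbers}

Let $P\subset\R^2$ be a finite set, and let $\gamma$ be an oriented closed curve in $\R^2\setminus P$. Choose disjoint simple arcs, transverse to $\gamma$, from the points of $P$ to infinity. We call them rays. A crossing of $\gamma$ with the ray of $p$ is positive if $\gamma$ turns counterclockwise around $p$, and negative otherwise.

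\begin{definition}
A chord for $p$ is either a pair of distinct crossings of $\gamma$ with the ray of $p$, or a single positive crossing. Its sign is the product of the signs of its crossings. A chord system is a choice of one chord for each point of a subset $J\subset P$, such that no two pairs alternate along $\gamma$. We define
$$W(\gamma)=\sum_{\text{chord systems}}\ \prod_{p\in J}(\text{sign of the chord for }p)\,t_p\ \in\ \Z[t_p:p\in P]/(t_p^2).$$
\end{definition}

If $P$ is one point and $l$ is its linking number with $\gamma$, then $W=1+t\,l(l+1)/2$.

\begin{lemma}\label{rays}
$W(\gamma)$ does not depend on the rays, and it depends only on the free homotopy class of $\gamma$ in $\R^2\setminus P$.
\end{lemma}

\begin{proof}
The rays give free generators $x_p$ of $\pi_1(\R^2\setminus P)$, and the crossings spell a word for $\gamma$. Let $H_p$ be independent Gaussian $N\times N$ matrices with $\mathbb E[(H_p)_{ab}(H_p)_{cd}]=\delta_{ad}\delta_{bc}/N$. Over the ring $\C[\tau_p]/(\tau_p^3)$ consider the representation
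$$x_p\mapsto1+\tau_pH_p+\tau_p^2,\qquad x_p^{-1}\mapsto1-\tau_pH_p+\tau_p^2(H_p^2-1).$$
We compute the expectation of the normalized trace of $\gamma$ by Wick's formula, and we put $t_p=\tau_p^2$. The term $H_p^2-1$ contributes zero, so the other contributions correspond to choices of chords. Such a choice contributes its sign if no two pairs alternate, and $O(N^{-2})$ otherwise. Hence the limit for $N\to\infty$ is $W(\gamma)$. This proves the invariance under homotopy.

Two systems of rays are related by a sequence of moves, each of which replaces one generator by its conjugate by a word in the others. The Gaussian expectation in $H_p$ is invariant under conjugation by any invertible matrix that does not depend on $H_p$. So these moves do not change the expectation.
\end{proof}

In particular $W$ does not change when the points of $P$ move without meeting $\gamma$.

Assume now that $\gamma$ is immersed with transverse double points, and let $y$ be a point of $\gamma$ that is not a double point. Add a point $p$ to $P$, close to $y$, and consider the coefficient of $t_p$ in $W(\gamma)$. Let $\delta(y)$ be its value when $p$ is on the left of $\gamma$ minus its value when $p$ is on the right. For a double point $\nu$, let $\gamma_\nu'$ and $\gamma_\nu''$ be the two loops into which it splits $\gamma$.

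\begin{lemma}\label{loop}
Let $y_a,y_b$ be two such points. For each separating double point $\nu$, let $\nu_1$ be its preimage on the arc from $y_a$ to $y_b$, and let $\varepsilon_\nu$ be the sign of Lemma \ref{side}. Then
$$\delta(y_b)-\delta(y_a)+\sum_{\nu\text{ separating}}\varepsilon_\nu\,W(\gamma_\nu')\,W(\gamma_\nu'')=0 .$$
\end{lemma}

\begin{proof}
Choose a ray from a point just on the right of $y$, and extend it across $\gamma$ to a point just on the left. This adds one positive crossing, at $y$. So $\delta(y)$ counts the chord systems that use this crossing. A pair $\{y,c\}$ cuts $\gamma$ into two arcs, and the other chords form independent systems on these two arcs. Therefore
$$\delta(y)=W(\gamma)+\sum_c\sgn(c)\,W(\gamma[y,c])\,W(\gamma[c,y]),$$
where $c$ runs over the other crossings with the ray of $p$ and the two arcs are closed up along this ray.

By Lemma \ref{rays}, $\delta(y)$ is constant between consecutive double points. Let $y$ pass through a double point $\nu$ along a branch with tangent vector $T_1$, and let $T_2$ be the tangent vector of the other branch. We may assume that no ray comes close to $\nu$, except for the initial part of the ray of $p$. Extend this ray along the right side of the first branch. The old terms of the sum do not change. There is one new crossing, of sign $-\sgn\det(T_1,T_2)$, and its two loops are $\gamma_\nu'$ and $\gamma_\nu''$. Now add these changes from $y_a$ to $y_b$. A double point that is met twice contributes twice with opposite signs.
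\end{proof}

\section{Invariance}

Let $(\mu,p)\in U\times\Omega$ be generic. Choose disjoint rays in $Q=\R^2$ from the points $p_j$.

\begin{definition}
A multi-curve of genus $g$ through $(\mu,p)$ consists of a subset $I\subset\{1,\dots,g\}$, a curve $C\in\M_I$ with $\ev(C)=(\mu,p)$, and for each $j\notin I$ a chord for $p_j$ on one of the ovals of $C$. The chords on each oval must form a chord system. The sign of the multi-curve is the product of $\sigma(C)$ and the signs of the chords.
\end{definition}

Let $w(C)$ be the coefficient of $\prod_{j\notin I}t_j$ in $\prod_{i\in I}W(u(O_i))$, where $P=\{p_j\}_{j\notin I}$. The refined count of multi-curves is
\begin{equation}\label{count}
R_g(\mu,p)=\sum_{I\subset\{1,\dots,g\}}\ \sum_{C\in\M_I,\ \ev(C)=(\mu,p)}\sigma(C)\,w(C)\,q^{k(C)} .
\end{equation}
The sum is finite by Lemma \ref{orientation} and Proposition \ref{walls}. It does not depend on the rays by Lemma \ref{rays}. The term with $I=\{1,\dots,g\}$ is the signed count of the curves of genus $g$ through all the points.

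\begin{theorem}\label{main}
For every $g\geq0$, the Laurent polynomial $R_g(\mu,p)$ does not depend on the boundary points $\mu$. It depends on $p$ only through the connected component of $\Omega$ that contains $p$.
\end{theorem}

\begin{proof}
The components of $U$ are permuted transitively by relabeling the ends with equal $v_j$, and this does not change (\ref{count}). So it is enough to follow $R_g$ along a path $(\mu(s),p(s))$ in $U\times\Omega$. We choose the path so that it avoids the set of Proposition \ref{walls}, is transverse to the maps $\ev$, and is transverse to the walls defined by the curves (A) and (B).

The preimage of the path in each $\M_I^\circ$ is an oriented one-manifold. The quantum index is constant on its components, and $w$ is constant except when some $p_j$ crosses an oval. By Lemma \ref{orientation} and Proposition \ref{walls}, the count can change only at the curves (A) and (B). We show that the total change due to each of them is zero. Assume that the wall is crossed at $s=0$.

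We say that a form $\eta$ follows $p_i$ if $\eta(y_i)=\det(p_i'(0),\alpha(y_i))$. This is the first order condition for the curve to keep passing through $p_i(s)$. We say that $\eta$ follows $\mu$ if its residues at the ends are $2n\mu_j'(0)$.

\emph{Case (B).} Let $C_1,C_2$ be the two half-curves, and join them at a crossing $\nu$ of their circles $O_0$. A section of $\omega_C(Z)$ with no poles at $Z$ has no pole at the node. So by Lemmas \ref{deformations}(d) and \ref{nofold}, the nodal curve has a unique deformation $C_s$ through $(\mu(s),p(s))$. The residue of its form $\eta$ at the preimage of $\nu$ in $C_1$ is
$$\rho=-2n\sum_{z_j\in C_1}\mu_j'(0).$$
It is not zero, by transversality, and it does not depend on $\nu$. By Lemma \ref{side} the oriented smoothing exists for $\sgn(s)=\varepsilon_\nu\,\sgn(\rho)$.

The numbers $k$, $\sigma$ and $w$ of this smoothing do not depend on $\nu$, because areas and rotation numbers are additive and the ovals are those of $C_1$ and $C_2$. So the change of $R_g$ is a multiple of $\sum_\nu\varepsilon_\nu$. This is the intersection number of two closed curves in the closed positive quadrant of $X$. The quadrant is a disk, and the two curves do not meet on its boundary. Hence the sum is zero.

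\emph{Case (A).} Let $C$ be the curve and let $O$ be its oval through $p_a$ and $p_b$. Let $I$ label the other ovals and let $J$ label the points that are not on $C$. The genus of $C$ is $|I|+1$. Put $\gamma=u(O)$ and $P=\{p_j\}_{j\in J}$. Three kinds of curves converge to $C$: a family $C^a_s$ in $\M_{I\cup\{a\}}$, a family $C^b_s$ in $\M_{I\cup\{b\}}$, and the smoothings of separating double points, which belong to $\M_{I\cup\{a,b\}}$. They all have the same quantum index. We write each change of the count as an expression in the $t_j$, $j\in J$. The actual change is obtained by multiplying it by
$$\sigma(C)\,q^{k(C)}\prod_{i\in I}W(u(O_i))$$
and taking the coefficient of $\prod_{j\in J}t_j$.

Let $\eta_a$ and $\eta_b$ be the forms of the first two families. Both follow $\mu$ and the $p_i$ with $i\in I$; moreover $\eta_a$ follows $p_a$ and $\eta_b$ follows $p_b$. The difference $\eta_0=\eta_a-\eta_b$ is holomorphic, and it is not zero because the path is transverse to the wall. It has $2|I|$ zeros in total, and at least two on each oval $O_i$ with $i\in I$. So it has a constant sign $e$ along $O$.

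The normal velocity of $C^a_s$ relative to $p_b(s)$ is $\eta_a(y_b)-\eta_b(y_b)=\eta_0(y_b)$. Thus $p_b$ passes from the right to the left of the oval if $e=1$, and from the left to the right if $e=-1$. The weight of $C_s^a$ therefore changes by $e\,\delta(y_b)$. In the same way the weight of $C^b_s$ changes by $-e\,\delta(y_a)$.

Now let $\nu$ be a separating double point, with preimages in the cyclic order $y_a,\nu_1,y_b,\nu_2$ on $O$. Let $\zeta$ be a real form on $C$ with simple poles at $\nu_1,\nu_2$, residues $\rho\neq0$ and $-\rho$, and no other poles. It has $2|I|+2$ zeros. At both ends of the arc from $\nu_1$ to $\nu_2$ it has the sign of $\rho$, and at both ends of the other arc it has the opposite sign. So it has an even number of zeros on each of these arcs. If $\zeta$ vanishes at $y_a$ and at the $y_i$ with $i\in I$, this accounts for all of its zeros. Then it has no zero on the arc from $\nu_1$ to $\nu_2$, and
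\begin{equation}\label{sign}
\sgn\,\zeta(y_b)=\sgn(\rho).
\end{equation}

In particular, by (\ref{sign}) and Lemma \ref{nofold}, a section of the dualizing sheaf of the curve with node $\nu$ that vanishes at all the marked points is zero. By Lemma \ref{deformations}(d), this nodal curve has a unique deformation through $\mu(s)$ and through the points $p_i(s)$, $i\in I\cup\{a,b\}$. Let $\eta_\nu$ be its form. The difference $\zeta=\eta_\nu-\eta_a$ has no poles at the ends, and it vanishes at $y_a$ and at the $y_i$ with $i\in I$. Moreover $\zeta(y_b)=-\eta_0(y_b)\neq0$. By Lemma \ref{nofold} it is not holomorphic, and (\ref{sign}) gives $\sgn(\rho)=-e$. By Lemma \ref{side}, the oriented smoothing exists for $\sgn(s)=-e\,\varepsilon_\nu$.

This smoothing has the same total rotation number as $C$ and one more circle, so its sign is $-\sigma(C)$. Its two new ovals are homotopic to $\gamma_\nu'$ and $\gamma_\nu''$. Hence it changes the count by $e\,\varepsilon_\nu W(\gamma_\nu')W(\gamma_\nu'')$. The total change is
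$$e\Big(\delta(y_b)-\delta(y_a)+\sum_{\nu\text{ separating}}\varepsilon_\nu\,W(\gamma_\nu')\,W(\gamma_\nu'')\Big),$$
which is zero by Lemma \ref{loop}.
\end{proof}

\section{Harnack curves}

Among the closed polygonal lines with sides $2\pi nv_j$, the largest signed area is attained exactly when $\Gamma$ is convex and counterclockwise. In this case $k$ is the area of $2n\Delta$, and we call the half-curve a Harnack half-curve. These are halves of the simple Harnack curves of \cite{M1}, with solitary nodes allowed as in \cite{KO}. The facts about their shape used below are well known, and we include the argument.

Let $g_{\max}$ be the number of points of $\pi(\theta+2n\Z^2)$ in the interior of the convex polygon $\Gamma$. For example, for curves of bidegree $(2a,2b)$ in $\mathbb{P}^1\times\mathbb{P}^1$ with $n=1$ and $\theta=(1,1)$, we have $g_{\max}=ab$.

\begin{proposition}
The coefficient of $q^{\mathrm{Area}(2n\Delta)}$ in $R_g(\mu,p)$ is the number of Harnack half-curves with $g$ ovals through $(\mu,p)$. In particular this number does not depend on $\mu$. If $g\leq g_{\max}$, it is positive on some component of $\Omega$.
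\end{proposition}

\begin{proof}
Consider a Harnack half-curve with $h$ ovals, and let $\lambda$ be a generic real linear function on $\R^2$. The form $\lambda(\alpha)$ has $2h-2+m$ zeros. At least two of them lie on each oval. The sign of $\lambda(v_j)$ changes exactly twice along $O_0$, so at least $m-2$ zeros lie on $O_0$. Hence all the zeros are real. A non-real zero would persist under a perturbation of $\lambda$, so the same is true for every $\lambda\neq0$. Therefore the Jacobian $-\mathrm{Im}(\bar\alpha_1\alpha_2)$ of $u$ and of $A$ does not vanish in the interior of $S$. It is positive because $k>0$.

So for an unramified curve the slope $\alpha_2/\alpha_1$ maps $S$ to the lower half plane, and the tangent direction turns clockwise along $\partial S$. By the count of zeros it makes two half turns on each oval and $m-2$ half turns on $O_0$. Thus each oval is a convex clockwise curve, $\rot(O_0)=1$, and $\sigma=1$. For a convex clockwise curve we can choose the rays so that each has at most one crossing, which is negative. Then $W=1$. Hence $w=0$ unless $I=\{1,\dots,g\}$, and this proves the first claim.

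For the last claim take a disk with its ends in the convex order, and let $A$ be the harmonic extension of the heights. This gives a Harnack half-curve with no ovals, which we may assume to be unramified. The map $A$ has degree one over the interior of $\Gamma$. A point of $S$ whose image is in $\pi(\theta+2n\Z^2)$ is mapped by $f$ to the same point of $Q$ as its conjugate, with a non-real tangent. It is therefore a solitary node. By Lemma \ref{deformations}(d) we can open $g$ of these nodes into ovals. Choose a point on each oval. Since $\ev$ is a local diffeomorphism at this curve, its image contains a non-empty open subset of $U\times\Omega$.
\end{proof}

\begin{thebibliography}{IS2}

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. 256 (1981).

\bibitem[B]{B} T. Blomme, \emph{Refined count of oriented real rational curves}, J. Algebraic Geom. 33 (2024).

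\bibitem[CH]{CH} L. Caporaso, J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).

\bibitem[I]{I} V. Iacovino, \emph{Open Gromov-Witten theory on Calabi-Yau three-folds I}, arXiv preprint (2009).

\bibitem[IS1]{IS1} I. Itenberg, E. Shustin, \emph{Real enumerative invariants relative to the toric boundary and their refinement}, arXiv preprint (2023).

\bibitem[IS2]{IS2} I. Itenberg, E. Shustin, \emph{Quantum index, Arnold-Rokhlin surfaces, and real enumerative geometry}, arXiv:2607.21251.

\bibitem[KO]{KO} R. Kenyon, A. Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006).

\bibitem[L]{L} T. L\'evy, \emph{The master field on the plane}, Ast\'erisque 388 (2017).

\bibitem[MM]{MM} Yu. Makeenko, A. Migdal, \emph{Exact equation for the loop average in multicolor QCD}, Phys. Lett. B 88 (1979).

\bibitem[M1]{M1} G. Mikhalkin, \emph{Real algebraic curves, the moment map and amoebas}, Ann. of Math. 151 (2000).

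\bibitem[M2]{M2} G. Mikhalkin, \emph{Quantum indices and refined enumeration of real plane curves}, Acta Math. 219 (2017).

\bibitem[S]{S} E. Shustin, \emph{On higher genus Welschinger invariants of del Pezzo surfaces}, Int. Math. Res. Not. (2015).

\bibitem[W1]{W1} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).

\bibitem[W2]{W2} J.-Y. Welschinger, \emph{Open Gromov-Witten invariants in dimension six}, Math. Ann. 356 (2013).

\bibitem[Wh]{Wh} H. Whitney, \emph{On regular closed curves in the plane}, Compositio Math. 4 (1937).

\end{thebibliography}

\end{document}
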